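# A Farey Tail for Symmetric Products of $T\bar T$ Deformed CFT's

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the Hecke series for the torus partition sum of a symmetric product of $T\bar T$ deformed CFT's. For any compact bosonic block and any non-negative coupling below the Hagedorn value, the generating function continues to the unit fugacity disc, where it is a product over all cycles of the torus. We find all its poles, and show that the partition sum of $N$ copies is a finite sum of residues, up to an error of at most $\exp[(\pi\sqrt{2\kappa_+/3}+o(1))\sqrt N]$. Here $\kappa_+$ is the positive part of the regularized modular average of the undeformed partition sum. When this average is positive, the full sum over black holes generically diverges, and its terms never fall below this scale.

---

Hashimoto and Kutasov [1] obtained the torus partition sum $\Xi_N$ of the symmetric product $\mathcal M_\mu^N/S_N$ of $N$ $T\bar T$ deformed CFT's. It is generated by

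$$\Xi(\eta)=1+\sum_{N\ge1}\eta^N\,\Xi_N=\exp\left[\sum_{N\ge1}\frac{\eta^N}{N}\sum_{ad=N}\sum_{b=0}^{d-1}\mathcal Z\Big(\frac{a\zeta+b}{d},\frac{\lambda}{d^2}\Big)\right].\tag{1}$$

Here $\zeta=\zeta_1+i\zeta_2$ is the modulus of the torus, $\lambda$ is the dimensionless coupling, and

$$\mathcal Z(\zeta,\lambda)=\frac{\zeta_2}{2\lambda}\int_{\mathcal H_+}\frac{d^2\tau}{\tau_2^2}\,e^{-\frac{\pi}{2\lambda\tau_2}|\tau-\zeta|^2}Z(\tau)\tag{2}$$

is the deformation [2] of the partition sum $Z$ of the block $\mathcal M$. Equation (1) presents $\Xi_N$ as a sum over partitions of $N$. The terms are in general complex, and at large $N$ even the size of the result is not apparent.

In [3,4], (1) was written as a product over the string states in one channel, as in [5], and [4] proposed an S-dual completion of it. Apolo, Song and Yu [3] also found the leading large $N$ free energy away from $|\zeta|=1$. They used positivity at real left and right temperatures, following the CFT analysis of [6].

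More is known for holomorphic quantities at $\lambda=0$. For the chiral Monster CFT, de Lange, Maloney and Verlinde [7] used Borcherds' identity [8] to write $\Xi_N$ as a sum over poles in $\eta$, a version of the Farey tail of [9]. They left the non-chiral case open. Residue expansions of BPS partition sums were developed in [10]. For the non-chiral $T^4$ orbifold, Eberhardt [11] exhibited families of poles and associated them with bulk geometries. Cooper [12] observed that equidistribution of Hecke points reduces the heavy part of a Hecke transform of high order to a constant. We will use the last two ideas. To our knowledge, the complete set of singularities of (1) and the accuracy of the sum over geometries have not been determined for a general non-chiral block, even at $\lambda=0$.

The purpose of this note is to determine both. We first state the results, then derive them, and finally apply them to the large $N$ phases and to two examples.

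We take the block to be a compact unitary bosonic CFT with $c_L=c_R=c>0$. Its partition sum

$$Z(\tau)=\sum_s e^{2\pi i j_s\tau_1-2\pi E_s\tau_2},\qquad j_s\in\mathbb Z,\quad E_s\ge-\frac c{12},\tag{3}$$

converges absolutely and is modular invariant. Only the vacuum, $s=0$, has $E_s=-c/12$, and $j_0=0$. We call the finitely many states with $E_s<0$ light, and write $Z=Z_l+Z_h$ for the contributions of the light states and of the rest.

Since (1) is modular invariant at fixed $\zeta_2/\lambda$, we may put $\zeta$ in the closed standard fundamental domain $\mathcal F$. We assume

$$\zeta\in\mathcal F,\qquad 0\le\lambda<3/c .\tag{4}$$

For $\lambda>3/c$ the integral (2) diverges at large $\tau_2$. Formulae at $\lambda=0$ are understood as limits. Constants denoted by $C$ depend only on the block, $\zeta$ and $\lambda$, unless a subscript indicates otherwise.

Let $\Lambda=\mathbb Z+\zeta\mathbb Z$. A cycle is a non-zero $v\in\Lambda$, up to sign. By (4), $|v|\ge1$. Write $v=wu$, with $u$ primitive and $w$ a positive integer. Complete $u$ to an oriented basis $(u,u')$ of $\Lambda$ and set $\zeta_u=u'/u=x_u+iy_u$. This modular image of $\zeta$ is defined modulo one. We also define

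$$n_v=\frac{|v|^2}{\zeta_2}=\frac{w^2}{y_u},\qquad p_v=\frac{n_v}{w}\ge\frac1{\zeta_2}.\tag{5}$$

A light string is a pair $\alpha=(v,s)$, where $s$ is light and $w$ divides $j_s$. To it we assign

$$\delta_\alpha=\frac{\pi\zeta_2}{\lambda}\left(1-\sqrt{1+\frac{4\lambda E_s}{|v|^2}+\frac{4\lambda^2j_s^2}{|v|^4}}\right),\qquad q_\alpha=e^{\,w\delta_\alpha+2\pi i j_sx_u/w}.\tag{6}$$

The numbers $m_\alpha=n_v\delta_\alpha$ are bounded, $|m_\alpha|\le M$, and tend to $m_s=2\pi|E_s|$ as $|v|\to\infty$. For the singly wound vacuum $\alpha=(u,0)$ we write $\delta_\alpha=\delta_u$ and $\eta_u=e^{-\delta_u}$. Finally, we need the Weierstrass factors

$$W_p(z)=(1-z)\exp\sum_{1\le a\le p}\frac{z^a}{a}.\tag{7}$$

Our first result is a product formula that treats all cycles of the torus alike.

**(A)** *The function $\Xi$ extends meromorphically to $|\eta|<1$, where*

$$\Xi(\eta)=e^{R(\eta)}\prod_\alpha\frac1{W_{p_v}(\eta^wq_\alpha)} .\tag{8}$$

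*The function $R$, given in (17), is holomorphic in the disc. Thus $\Xi$ has no zeros there, and its poles are precisely the solutions of $\eta^wq_\alpha=1$ with $\delta_\alpha>0$, counted with multiplicity. The unit circle is a natural boundary.*

The growth of $\Xi$ near this boundary is governed by

$$\kappa=\kappa_0+\frac3\pi\sum_{s\ {\rm light},\ j_s=0}h(m_s),\qquad \kappa_0=\frac3\pi\int_{\mathcal F}\frac{d^2\tau}{\tau_2^2}\big(Z-\mathbf 1_{\tau_2>1}Z_l\big),\tag{9}$$

where $h(m)=e^m-m\,{\rm Ei}(m)$. The function $h$ is the real part of $\int_1^\infty e^{my}dy/y^2$, continued from $m<0$. Hence $\kappa$ is the real part of the regularized average of $Z$ over $\mathcal F$. It is independent of $\zeta$ and $\lambda$. Let $\kappa_+=\max(\kappa,0)$.

**(B)** *There are cutoffs $\hat\delta_N\to0^+$ such that*

$$\Xi_N=-\sum_{0<|\eta_*|<e^{-\hat\delta_N}}\ \mathop{\rm Res}_{\eta=\eta_*}\frac{\Xi(\eta)}{\eta^{N+1}}\;+\;r_N,\tag{10}$$

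*where the finite sum runs over the poles in (A), and*

$$|r_N|\le\exp\left[\Big(\pi\sqrt{2\kappa_+/3}+o(1)\Big)\sqrt N\right].\tag{11}$$

*For $\kappa>0$ one can take $\hat\delta_N\sim\pi\sqrt{\kappa/(6N)}$, so that only cycles with $|v|=O(N^{1/4})$ appear.*

**(C)** *Let $\kappa>0$ and fix $\lambda$. For almost every $\zeta$, each $\eta_u$ is a simple pole and the only pole on its circle. Its term in (10) is $D_ue^{N\delta_u}$, where*

$$\log|D_u|\ge\Big(\frac{\pi^2\kappa}{6}-o(1)\Big)\frac1{\delta_u}\qquad(|u|\to\infty).\tag{12}$$

*Consequently, the sum in (10) diverges for every $N$ when the cutoff is removed, and*

$$\min_u|D_u|e^{N\delta_u}\ge\exp\left[\Big(\pi\sqrt{2\kappa/3}-o(1)\Big)\sqrt N\right].$$

In the language of [9,11], the poles $\eta_u$ correspond to thermal $AdS_3$ and the $SL(2,\mathbb Z)$ family of black holes, here deformed. Statement (C) says that, to leading order in the exponent, the error (11) is no larger than the smallest black hole term. The proofs do not use this interpretation.

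To derive (A), we rewrite (1) as a sum over lattices. For a lattice $L$ with oriented basis $(v,v')$, let $\mathcal Z(L)=\mathcal Z(v'/v,\lambda/|v|^2)$. This is independent of the basis, by modular invariance of (2). The sublattices of $\Lambda$ of index $N$ have bases $(d,a\zeta+b)$, with $a,b,d$ as in (1). Their number is the divisor sum $\sigma(N)$. Denoting the index by $N_L$, we have

$$\log\Xi(\eta)=\sum_{L\subset\Lambda}\frac{\eta^{N_L}}{N_L}\,\mathcal Z(L).\tag{13}$$

We will evaluate each term in the channel of its own shortest cycle. In that basis the modulus $z_L=x_L+iy_L$ lies in $\mathcal F$, and the coupling is $\nu_L=\lambda y_L/(N_L\zeta_2)\le\lambda$. We therefore need an estimate of $\mathcal Z(z,\nu)$ that is uniform in $z=x+iy\in\mathcal F$ and $0\le\nu\le\lambda$.

For the light states, (2) converges absolutely, since $1+4\nu E_s>0$. The $\tau_1$ integral is Gaussian, and the $\tau_2$ integral is of the form $\int_0^\infty t^{-3/2}e^{-A/t-Bt}dt=\sqrt{\pi/A}\,e^{-2\sqrt{AB}}$. One finds the familiar spectrum [13],

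$$\mathcal Z_l(z,\nu)=\sum_{s\ {\rm light}}e^{2\pi ij_sx-2\pi y\,\mathcal E_s(\nu)},\qquad \mathcal E_s(\nu)=\frac{\sqrt{1+4\nu E_s+4\nu^2j_s^2}-1}{2\nu}.\tag{14}$$

For $Z_h$ we use polar coordinates around $z$. Let $D$ be the hyperbolic distance from $z$ to $\tau$, and $r=\cosh D-1=|\tau-z|^2/(2y\tau_2)$. After the angular integration, the kernel of (2) becomes the probability measure $(\pi y/\nu)\,e^{-\pi yr/\nu}dr$. We claim that

$$|Z_h(\tau)|\le C\,e^{\pi c\,yr/3}\qquad\text{for all }\tau\in\mathcal H_+,\ z\in\mathcal F.\tag{15}$$

For $\tau_2\ge\sqrt3/2$, $Z_h$ is bounded. For $\tau_2<\sqrt3/2$, $Z_l$ is bounded, so it suffices to estimate $Z$. Choose $\gamma\in SL(2,\mathbb Z)$ with $\gamma\tau\in\mathcal F$. Then $|Z(\tau)|\le Ce^{\pi c\,{\rm Im}(\gamma\tau)/6}$. Since $\gamma$ is not a translation and $z\in\mathcal F$, we have ${\rm Im}\,\gamma z\le\min(y,1/y)$. Since $\gamma$ is an isometry,

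$${\rm Im}\,\gamma\tau\le e^{D}\,{\rm Im}\,\gamma z\le2(1+r)\min(y,1/y)\le2+2yr .$$

This proves (15). Integrating it against the kernel bounds the transform of $Z_h$:

$$|\mathcal Z_h(z,\nu)|\le\frac{C}{1-c\nu/3}.\tag{16}$$

By (15), the region $r>r_0$ does not contribute as $\nu\to0$, for any $r_0>0$. Hence $\mathcal Z_h(z,\nu)\to Z_h(z)$ uniformly on compact subsets of $\mathcal F$.

Now define

$$B(L)=\mathcal Z(L)-\mathbf 1_{y_L>1}\,\mathcal Z_l(z_L,\nu_L),\qquad R(\eta)=\sum_{L\subset\Lambda}\frac{\eta^{N_L}}{N_L}\,B(L).\tag{17}$$

By (14) and (16), $B(L)$ is bounded. The coefficient of $\eta^N$ in $R$ is thus $O(\sigma(N)/N)$, and $R$ is holomorphic for $|\eta|<1$. Since $y_L\le N_L\zeta_2$, we also see that (13) converges absolutely for small $\eta$.

The terms subtracted in (17) can be summed exactly. A lattice with $y_L>1$ has a unique shortest cycle $v$, and $y_L=N_L/n_v$. Conversely, a primitive vector $v$ of $L$ with $N_L/n_v>1$ is its shortest cycle. The sublattices in which $v=wu$ is primitive have bases $(wu,\,au'+bu)$, with $a\ge1$ and $0\le b<w$. They have index $aw$ and modulus $(a\zeta_u+b)/w$, so the condition $N_L/n_v>1$ reads $a>p_v$. The sum of a term of (14) over $b$ gives a factor $w$ if $w$ divides $j_s$, and zero otherwise. Therefore

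$$\log\Xi-R=\sum_\alpha\sum_{a>p_v}\frac{(\eta^wq_\alpha)^a}{a}=-\sum_\alpha\log W_{p_v}(\eta^wq_\alpha),\tag{18}$$

which is (8) for small $\eta$.

On any disc $|\eta|\le e^{-\delta}$ with $\delta>0$, all but finitely many $\alpha$ satisfy $|\eta^wq_\alpha|\le e^{-w\delta/2}$, because $\delta_\alpha\to0$. For these the sum over $a$ is bounded by $e^{-n_v\delta/2}/(1-e^{-\delta/2})$, which is summable over $v$. Thus $\prod_\alpha W_{p_v}$ converges locally uniformly in the unit disc, and vanishes only where one of its factors does. Finally, the vacuum strings with $u=1$ give poles at $e^{2\pi ik/w-\delta_\alpha}$, $k\in\mathbb Z$. As $w\to\infty$, these accumulate at every point of the unit circle. This proves (A).

For (B) and (C) we need the size of $\Xi$ near the unit circle. Write $\eta=e^{-\delta+2\pi i\theta}$, and define $t_w$ and $\xi_\alpha$ by

$$\eta^w=e^{-wt_w},\qquad \eta^wq_\alpha=e^{-\xi_\alpha/p_v},$$

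with the imaginary parts of $wt_w$ and $\xi_\alpha/p_v$ in $(-\pi,\pi]$. Then ${\rm Re}\,t_w=\delta$ and ${\rm Re}\,\xi_\alpha=n_v\delta-m_\alpha\ge-M$. We will show that for every $0<\epsilon<1$, all $\delta$ below some $\delta_0(\epsilon)$, and all $\theta$,

$$\Big|\log|\Xi(\eta)|-\Phi(\eta)-S_\epsilon(\eta)\Big|\le\frac{C\epsilon}{\delta}\tag{19}$$

away from the poles. Here

$$\Phi=\sum_{w\ge1}\frac1{w^2}\left(\kappa\,{\rm Re}\frac1{t_w}-\kappa'\,\Big|{\rm Im}\frac1{t_w}\Big|\right),\qquad S_\epsilon=\sum_\alpha\log^+\frac{\epsilon}{|\xi_\alpha|},\tag{20}$$

with $\log^+=\max(\log,0)$, and $\kappa'=3\sum m_s$ summed over the light states of spin zero. The term $S_\epsilon\ge0$ isolates the effect of nearby poles. The argument has four steps.

**(i)** We start with $R$. The equidistribution theorem for Hecke points [14] states that, for every fixed $\zeta$ and every continuous compactly supported $f$ on $SL(2,\mathbb Z)\backslash\mathcal H_+$,

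$$\frac1{\sigma(N)}\sum_{N_L=N}f(z_L)\ \longrightarrow\ \frac3\pi\int_{\mathcal F}\frac{d^2\tau}{\tau_2^2}\,f\qquad(N\to\infty).$$

The limit is a probability measure, so this extends to bounded $f$ that are continuous almost everywhere. Take $f=Z-\mathbf 1_{\tau_2>1}Z_l$ on $\mathcal F$.

The difference $B(L)-f(z_L)$ is bounded. For any $K>1$ it tends to zero uniformly over the lattices with $y_L\le K$, since for them $\nu_L\le\lambda K/(N\zeta_2)$. The fraction of lattices with $y_L>K$ tends to $3/(\pi K)$. Hence the coefficient of $\eta^N$ in $R$ is $(\kappa_0+o(1))\,\sigma(N)/N$. Note that $\kappa_0$ is real, since $f(-\bar\tau)=\overline{f(\tau)}$.

Next,

$$\sum_N\frac{\sigma(N)}N\eta^N=\sum_w\frac{1}{w\,(e^{wt_w}-1)} .$$

The $w$'th term on the right equals $1/(w^2t_w)+O(1)$, and both it and $1/(w^2t_w)$ are bounded by $1/(w^2\delta)$. It follows that, uniformly in $\theta$,

$$R(\eta)=\kappa_0\sum_w\frac1{w^2t_w}+o(1/\delta).\tag{21}$$

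**(ii)** We now replace the Weierstrass factors by a single function. Let $\Gamma(0,\xi)=\int_\xi^\infty e^{-t}dt/t$ and $g(\xi)={\rm Re}\,\Gamma(0,\xi)$. The function $g$ is single valued, $g+\log|\xi|$ is harmonic in the whole plane, and $g=O(e^{-{\rm Re}\,\xi}/|\xi|)$ at large $|\xi|$. With $\vartheta=\lfloor p\rfloor+1-p\in(0,1]$,

$$-\log|W_p(e^{-\xi/p})|-g(\xi)={\rm Re}\int_{\xi/p}^{\xi/p+\infty}e^{-pt}\left[\frac{e^{-\vartheta t}}{1-e^{-t}}-\frac1t\right]dt .\tag{22}$$

For ${\rm Re}\,\xi>0$ this follows by expanding the geometric series. Both sides are harmonic in the strip $|{\rm Im}\,\xi|<2\pi p$, so it holds throughout the strip. The bracket is bounded for ${\rm Re}\,t\ge-M\zeta_2$, $|{\rm Im}\,t|\le\pi$, uniformly in $\vartheta$. Hence for $p=p_v$ and $\xi=\xi_\alpha$, the right hand side is at most $Ce^{-n_v\delta}/p_v$ in absolute value.

The number of cycles with given $w$ and $n_v\le X$ is at most $CX/w^2$ for all $X>0$. As $X\to\infty$ it is asymptotic to $3X/(\pi w^2)$, since primitive vectors have density $6/\pi^2$. The upper bound implies that, for any decreasing $\phi\ge0$,

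$$\delta\sum_{v:\ w\ {\rm fixed}}\phi(n_v\delta)\le\frac C{w^2}\int_0^\infty\phi(n)\,dn .\tag{23}$$

Since $w\le|v|$, we have $1/p_v\le\sqrt{\zeta_2/n_v}$. By (23) with $\phi=e^{-n}/\sqrt n$, the errors (22) add up to $O(\delta^{-1/2})$. Thus

$$\log|\Xi|={\rm Re}\,R+S_\epsilon+\sum_\alpha g_\epsilon(\xi_\alpha)+O(\delta^{-1/2}),\qquad g_\epsilon(\xi)=g(\xi)-\log^+\frac\epsilon{|\xi|}.\tag{24}$$

On ${\rm Re}\,\xi\ge-M$, $g_\epsilon$ is uniformly continuous and obeys $|g_\epsilon|\le C_\epsilon\, e^{-{\rm Re}\,\xi}/(1+|\xi|)$. By (23), each of the following sets of strings contributes at most $C_\epsilon/K$ to $\delta\sum_\alpha|g_\epsilon(\xi_\alpha)|$:

- those with $w>K$;
- those with $n_v\delta\notin[1/K,K]$;
- those with $|{\rm Im}\,\xi_\alpha|>K$.

We can therefore treat one pair $(w,s)$ at a time, and send $K\to\infty$ after $\delta\to0$.

**(iii)** Let $j_s\neq0$. We may restrict to $n_v\delta\in[1/K,K]$ and $|{\rm Im}\,\xi_\alpha|\le K$. Then $w^2\delta/K\le y_u\le Kw^2\delta$, and $w\theta+j_sx_u/w$ lies within $K^2w\delta$ of an integer. So, modulo one, $\zeta_u$ lies in one of $|j_s|/w$ boxes, whose hyperbolic diameters are bounded independently of $\delta$ and $\theta$.

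Distinct points of the orbit $SL(2,\mathbb Z)\zeta$ are at least a fixed hyperbolic distance apart, and each corresponds to at most three cycles $u$. Only a bounded number of terms therefore remain. Strings with spin contribute $o(1/\delta)$ to $\sum g_\epsilon$, uniformly in $\theta$.

**(iv)** Let $j_s=0$. Then $\xi_\alpha=n_v\delta\,T-m_\alpha$, where $T=t_w/\delta$ has real part one. For $n_v\delta\ge1/K$, $m_\alpha\to m_s$ uniformly as $\delta\to0$, so we may replace $m_\alpha$ by $m_s$. The asymptotic count of cycles then gives

$$\delta\sum_ug_\epsilon(\xi_\alpha)=\frac3{\pi w^2}\int_0^\infty g_\epsilon(nT-m_s)\,dn+o(1).$$

This is uniform in $T$. Indeed, for $|T|\le K$ the integrands are equicontinuous and bounded by $C_\epsilon e^{-n}$. For $|T|>K$ the sum and the integral are both bounded by $C_\epsilon\int_0^\infty e^{-n}dn/(1+Kn)$, which vanishes as $K\to\infty$.

Replacing $g_\epsilon$ by $g$ changes the integral by at most $2\epsilon$. A primitive of $\Gamma(0,\xi)$ is $\xi\,\Gamma(0,\xi)-e^{-\xi}$. Moreover $\Gamma(0,-m\pm i0)=-{\rm Ei}(m)\mp i\pi$, where the relevant sign is that of ${\rm Im}\,T$. Hence

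$$\int_0^\infty g(nT-m)\,dn=h(m)\,{\rm Re}\frac1T-\pi m\,\Big|{\rm Im}\frac1T\Big| .\tag{25}$$

Summing over $w$ and $s$, and inserting the result and (21) into (24), we obtain (19).

We can now prove (B). If the circle $|\eta|=e^{-\delta}$ is free of poles, Cauchy's theorem gives (10) with cutoff $\delta$, and $|r_N|\le e^{N\delta}\max_\theta|\Xi|$. Since $0<{\rm Re}(1/t_w)\le1/\delta$, we have $\Phi\le A/\delta$ with $A=\pi^2\kappa_+/6$. It remains to find a circle on which $S_\epsilon$ is small. For all $\theta$,

$$S_\epsilon(\eta)\le\bar S_\epsilon(\delta)=\sum_\alpha\log^+\frac{\epsilon}{|n_v\delta-m_\alpha|}.$$

Let $m_*$ be the smallest of the $m_s$, take $\epsilon<m_*/4$, and integrate over $\Delta\le\delta\le2\Delta$. The finitely many strings with $m_\alpha<m_*/2$ contribute $o(1)$ as $\Delta\to0$. Any other string contributes at most $2\epsilon/n_v$, and does so only if $m_*/(8\Delta)\le n_v\le(M+1)/\Delta$. There are $O(1/\Delta)$ such strings. For small $\Delta$, therefore,

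$$\int_\Delta^{2\Delta}\bar S_\epsilon(\delta)\,d\delta\le C\epsilon .\tag{26}$$

It follows that some $\delta\in[\Delta,(1+\sqrt\epsilon)\Delta]$ has $\bar S_\epsilon(\delta)\le C\sqrt\epsilon/\Delta$. In particular, its circle contains no pole. Choosing $\Delta^2=(A+\sqrt\epsilon)/N$ and using (19), we find for large $N$

$$\log|r_N|\le(1+\sqrt\epsilon)N\Delta+\frac{A+C\sqrt\epsilon}{\Delta}\le\big(2\sqrt A+C\epsilon^{1/4}\big)\sqrt N .$$

Letting $\epsilon\to0$ sufficiently slowly with $N$ proves (B).

For (C), note from (6) that $\delta_\alpha=\delta_u$ if and only if

$$c\,|v|^4+12\,|u|^2\big(E_s|v|^2+\lambda j_s^2\big)=0,$$

where $v$ is the cycle of $\alpha$ and $u$ is now an arbitrary primitive cycle. If $v$ is a multiple of $u$, the left hand side is positive unless $\alpha=(u,0)$. Otherwise it is a non-zero polynomial in $(\zeta_1,\zeta_2)$. Indeed, for $u\ne1$ it is positive at the real $\zeta$ where $u$ vanishes, and for $u=1$ it is positive at large $|\zeta|$.

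Thus, outside countably many algebraic curves in $\mathcal F$, every $\eta_u$ is simple and alone on its circle. Its coefficient $D_u=\lim_{\eta\to\eta_u}(1-\eta/\eta_u)\,\Xi(\eta)$ is given by the convergent, non-vanishing expression

$$D_u=\exp\Big[R(\eta_u)-\sum_{1\le a\le p_u}\frac1a\Big]\prod_{\alpha\ne(u,0)}\frac1{W_{p_v}(\eta_u^w\,q_\alpha)} .\tag{27}$$

On the positive real axis all $t_w=\delta$, so $\Phi=\pi^2\kappa/(6\delta)$. Keeping only the term $\alpha=(u,0)$ of $S_\epsilon$ in (19), we get

$$\log|\Xi(e^{-\delta})|\ge\Big(\frac{\pi^2\kappa}{6}-C\epsilon\Big)\frac1\delta+\log\frac{\epsilon}{n_u|\delta-\delta_u|}.$$

Sending $\delta\to\delta_u$ and using $n_u\le M/\delta_u$ gives (12), as $\epsilon$ is arbitrary.

At fixed $N$ the terms $D_ue^{N\delta_u}$ are therefore unbounded. The partial sums jump by these amounts as the cutoff is lowered, so they cannot converge. For any $0<A'<\pi^2\kappa/6$, all but finitely many $u$ satisfy $\log|D_u|+N\delta_u\ge A'/\delta_u+N\delta_u\ge2\sqrt{A'N}$ for all $N$. The remaining terms grow exponentially in $N$. This completes the proof of (C).

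As a first application, consider the leading term of (10). By (6), $\delta_\alpha$ is largest precisely for the vacuum on a cycle with $|v|=1$. The number $k$ of such cycles is one for $|\zeta|>1$, two in the interior of the arc $|\zeta|=1$, and three at its endpoints. They all give a pole at the same point $\eta=e^{-\delta_1}$, which by (A) has order exactly $k$. Hence

$$\Xi_N=P(N)\,e^{N\delta_1}+O(e^{N\delta'}),\qquad \delta_1=\frac{\pi\zeta_2}{\lambda}\Big(1-\sqrt{1-c\lambda/3}\Big),\tag{28}$$

where $\delta'<\delta_1$, and $P$ is a polynomial of degree exactly $k-1$. For $k=1$, $P$ is the constant $D_1$ of (27). The partition sum is thus enhanced by a factor of $N$ on the Hawking–Page line, and by $N^2$ at the triple points.

To undo the restriction to $\mathcal F$, let $\ell$ be the length of the shortest cycle of $\mathbb Z+\zeta\mathbb Z$. For every $\zeta\in\mathcal H_+$ with $\ell^2>c\lambda/3$, (28) implies

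$$\lim_{N\to\infty}\frac1N\log|\Xi_N|=\frac{\pi\zeta_2}{\lambda}\left(1-\sqrt{1-\frac{c\lambda}{3\ell^2}}\right).\tag{29}$$

When the shortest cycle is $1$ or $\zeta$, this is the free energy found in [3]. Elsewhere other primitive cycles dominate. The boundaries between phases do not depend on $\lambda$, and coincide with those familiar from $AdS_3$ gravity [9,15].

Next we give examples with $\kappa>0$. Suppose that $Z(\tau)>0$ everywhere, as in a diagonal rational CFT, and that $c\le6/\pi$. Then $\kappa_0>0$, because for $\tau_2>1$ the $\tau_1$ integral in (9) keeps only the positive spin zero terms of $Z_h$. Also $m_s\le1$. On $[0,1]$ the function $h$ is positive, since $h''=-e^m/m<0$, $h(0)=1$ and $h(1)=e-{\rm Ei}(1)>0$. So $\kappa>0$. In particular, for the symmetric product of the Ising model, deformed or not, the sum over geometries diverges on almost every torus.

The chiral case provides an independent check. The derivations of (8) and (19) do not use the spin of the vacuum. They therefore apply, with $c$ replaced by $12$, to $Z=J(\tau)+n_0$, where $J=e^{-2\pi i\tau}+196884\,e^{2\pi i\tau}+\cdots$. At $\lambda=0$, with $\eta=e^{2\pi i\rho}$, Borcherds' identity [8] gives

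$$\Xi=\frac1{\eta\,\big(J(\rho)-J(\zeta)\big)}\prod_{n\ge1}(1-\eta^n)^{-n_0}.\tag{30}$$

The only light state has $E=j=-1$, which forces $w=1$ and $q_\alpha=e^{-2\pi i\zeta_u}$. The poles of (8) are then at the modular images $\rho=\zeta_u$, as in (30). The regularized average of $J+n_0$ over $\mathcal F$ is $\kappa=n_0-24$ [16]. On the real axis $J(\rho)\sim e^{4\pi^2/\delta}$, so (30) gives $\log|\Xi|\simeq\pi^2(n_0-24)/(6\delta)$. This is the value of $\Phi$ in (20).

Three remarks conclude the discussion.

(1) The numbers $\kappa\pm i\kappa'$ are the two analytic continuations of $\frac3\pi\int_{\mathcal F}Z\,d^2\tau/\tau_2^2$. Up to normalization, this integral is the contribution of worldsheets that do not wind at all, which appears in the completion of [4]. Such worldsheets were discarded in constructing (1). Equation (19) shows that their amplitude can nevertheless be recovered from the boundary behavior of $\Xi$.

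(2) Statement (C) bounds individual terms from below. It does not exclude an accidentally small $r_N$ at a special cutoff, or a more accurate resummation of the divergent series. For $\kappa\le0$ we have shown that the error is at most $e^{o(\sqrt N)}$, but have not decided whether the untruncated sum converges.

(3) We considered Euclidean tori, $\lambda\ge0$, and bosonic blocks with a discrete spectrum. Real angular potentials, which are included at leading order in [3], are not covered. Neither are the non-compact blocks that describe long strings in $AdS_3$. For those we expect a continuum of light states to replace the poles by branch cuts.
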